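\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ha}{\widehat{\mathfrak{h}}}
\newcommand{\Va}{\widehat{V}}
\newcommand{\Ra}{\widehat{R}}
\newcommand{\Wa}{\widehat{W}}
\newcommand{\Da}{\widehat{\Delta}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\End}{\mathrm{End}}

\title[Generalized Bethe wave functions]
{Generalized Bethe wave functions without Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig and Stokman constructed series of plane waves that solve a
nonstationary Schr\"odinger equation with delta-potentials and, in the
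momenta, affine difference Knizhnik-Zamolodchikov equations. We give a short
proof of their theorem that uses no Hecke or Cherednik algebra. The
Yang-Baxter equations for the coefficients of the series are reduced to the
fact that a nonzero polynomial of degree less than $m$ cannot vanish on $m$
hyperplanes. The proof applies to every finite dimensional module of the
extended affine Weyl group, unitarizable or not.
\end{abstract}

\maketitle

\section{Introduction}

The coordinate Bethe ansatz writes the wave functions of particles with
delta-function interactions as sums of plane waves \cite{LL,Y}. The sum runs
over a reflection group, and each wall of the fundamental chamber prescribes
how the coefficients of two mirror image waves are related. In this form the
method extends to all root systems \cite{Ga,GS,Gu}. For the periodic models
the sum is finite and the momenta are constrained by Bethe ansatz equations
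\cite{EOS0,EOS}.

Hartwig and Stokman \cite{HS} found a nonstationary version, in which the sum
runs over the whole extended affine Weyl group. Their main theorem
\cite[Thm.~3.6]{HS} says that the series converges, that it is invariant under
the integral-reflection operators which encode the conditions at the walls,
and that it solves affine difference Knizhnik-Zamolodchikov (KZ) equations in
the momenta. The purpose of this paper is to prove that theorem from the
Coxeter presentation of the affine Weyl group and calculus.

The treatment in \cite{HS} rests on an extended trigonometric Cherednik
algebra. Its Poincar\'e-Birkhoff-Witt property is established with Dunkl type
operators, and the integral-reflection operators are obtained by dualizing an
induced module, following \cite{HO,EOS}. The coefficients of the series form a
cocycle, whose existence is quoted from Cherednik's theory of normalized
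intertwiners \cite{Ch}.

The existence of this cocycle is the algebraic core of the theorem. It amounts
to the Yang-Baxter equations for the root system version of Yang's $R$-matrix,
which are due to Yang \cite{Y} in type $A$ and to Cherednik in general (see
\cite[Example~2.3]{BFP}). They can be checked by computation in each rank two
type; for $G_2$ see \cite{CY}. The simplest uniform proof known to us is that
of Mihalcea, Naruse and Su \cite[Props.~3.1 and 4.1]{MNS}. They construct the
Demazure-Lusztig basis of the twisted group ring of Kostant and Kumar
\cite{KK} by a simultaneous induction on three statements, expand the
intertwiners in this basis, and transfer the result to the group algebra.

Our proof of these equations needs no auxiliary algebra and no case
distinction between root systems. After clearing denominators, the two sides
of a braid relation of length $m$ are polynomials in the momentum with the
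same part of degree $m$. On each of $m$ root hyperplanes one factor becomes a
scalar, and then the two sides agree by cancellation alone. Hence they are
equal (Proposition \ref{cocycle}). Testing a polynomial identity on
hyperplanes is an old device, and words with one letter omitted also occur in
the commutation formula of \cite[Prop.~3.1]{MNS}. We have not found the two
combined in this way.

The rest of the proof (Theorem \ref{main}) keeps two ideas of \cite{HS}: a
Gaussian dominates the growth of the cocycle, and the KZ equations follow by
shifting the summation index. The other steps are shortened. For the
invariance we note that the terms of the series pair off into elements of the
image of $1+Q_i$, where the integral-reflection operator $Q_i$ is an
involution. For the growth estimate we use a basis of the translation lattice
instead of the length function. This also removes the hypothesis in \cite{HS}
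that the module is unitarizable.

The proof is complete at the end of Section \ref{secBethe}. Section
\ref{secSchr} is not used in it. There we recover, by equally direct means,
the action of the Cherednik algebra and the Schr\"odinger equation, in which
we correct a normalization.

\section{The extended affine Weyl group}

\subsection{Notations}\label{notations}
The setting is that of \cite{HS}. The standard facts on affine Weyl groups
recalled in this section can be found in \cite[Ch.~4, 5]{Hu} and
\cite[Ch.~2]{Mac}.

Let $R$ be a finite, reduced, irreducible crystallographic root system in a
Euclidean space $V$, which it need not span, and let $W$ be its Weyl group.
Put $\Va=V\oplus\R c\oplus\R d$, and extend the scalar product of $V$ to a
symmetric bilinear form for which $c$ and $d$ are orthogonal to $V$, with
$(c,c)=(d,d)=0$ and $(c,d)=1$. Let $\ha$ be the complexification of $\Va$,
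with the complex bilinear extension of the form. We call $(v,c)$ the
\emph{level} of $v\in\ha$.

The affine roots are the elements of $\Ra=R+\Z c$. For $a\in\Ra$ put
$a^\vee=2a/(a,a)$ and $s_av=v-(a,v)a^\vee$. Let $a_1,\dots,a_n$ be simple
roots of $R$ with highest root $\theta$, and put $a_0=c-\theta$. The simple
roots $a_0,\dots,a_n$ determine the sets $\Ra^\pm$ of positive and negative
affine roots. The reflections $s_i=s_{a_i}$ are Coxeter generators of the
affine Weyl group $\Wa$.

Fix a lattice $Y\subset V$ that contains the co-roots of $R$ and satisfies
$(Y,R)\subseteq\Z$. It acts on $\ha$ by
\[
t_yv=v+(v,c)y-\bigl((v,y)+\tfrac12(y,y)(v,c)\bigr)c\qquad(y\in Y).
\]
If $\lambda$ has level $\kappa$ and $v$ has level $\xi$, then
\begin{equation}\label{gauss}
(t_y\lambda,v)=(\lambda,v)+(\kappa v-\xi\lambda,y)-\tfrac12\kappa\xi\,(y,y).
\end{equation}
The extended affine Weyl group $\Wa^Y=W\ltimes Y$ preserves $c$, $\Ra$ and
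the form. It equals $\Omega\ltimes\Wa$, where $\Omega$ is the subgroup that
permutes the simple roots. It is therefore generated by $\Omega$ and the
$s_i$, and the following relations are defining: the multiplication table of
$\Omega$; $\omega s_i=s_j\omega$ when $\omega a_i=a_j$; $s_i^2=1$; and the
braid relations.

Fix a $\Wa^Y$-invariant function $a\mapsto k_a$ from $\Ra$ to $\C$. It takes
finitely many values. We write $k_i=k_{a_i}$. The momenta will range over the
$\Wa^Y$-invariant set
\[
\ha_k=\{\lambda\in\ha\mid (a^\vee,\lambda)\neq k_a\ \text{ for all }a\in\Ra\}.
\]

\subsection{Braid words}\label{words}
We let a word $(i_1,\dots,i_l)$ represent the element
$s_{i_l}\cdots s_{i_1}$. Suppose that $i\neq j$ and that $s_is_j$ has finite
order $m$. The corresponding braid relation says that the alternating words
\[
\bi=(i,j,i,\dots),\qquad \bj=(j,i,j,\dots)
\]
of length $m$ represent the same element $w_0$. If $(i_1,\dots,i_m)$ is either
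of them, label its $r$th letter by the root
\[
b_r=s_{i_1}\cdots s_{i_{r-1}}a_{i_r}.
\]
Both words are reduced. So in both words the labels run exactly once through
the set $B=\Ra^+\cap w_0^{-1}\Ra^-$, which has $m$ elements. For $b\in B$ let
$\bi_b$ and $\bj_b$ be the words obtained by omitting the letter labelled $b$.

\begin{lem}\label{omit}
Repeated cancellation of pairs of equal adjacent letters turns $\bi_b$ and
$\bj_b$ into the same word.
\end{lem}
\begin{proof}
Both words represent $w_0s_b$. After cancellation both are alternating and of
length less than $m$. Distinct words of this kind represent distinct elements
of the dihedral group of order $2m$.
\end{proof}

\subsection{Integral-reflection operators}
Let $\Va^+$ be the half-space of vectors of positive level in $\Va$, and let
$C^\omega(\Va^+)$ be the space of complex valued real analytic functions on
it. The group $\Wa^Y$ acts by $(wf)(v)=f(w^{-1}v)$. The plane waves
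$e^\mu(v)=e^{(\mu,v)}$ ($\mu\in\ha$) satisfy $we^\mu=e^{w\mu}$. Gutkin's
operator \cite{Gu}
\[
(I_if)(v)=\int_0^{(a_i,v)}f(v-ta_i^\vee)\,dt
\]
integrates $f$ along the segment from $v$ to $s_iv$, which lies in $\Va^+$.
It preserves $C^\omega(\Va^+)$.

Let $(M,\pi)$ be a finite dimensional $\Wa^Y$-module. On
$C^\omega(\Va^+)\otimes M$ define
\[
Q_i=s_i\otimes\pi(s_i)-k_iI_i\otimes\mathrm{Id}_M,\qquad
Q_\omega=\omega\otimes\pi(\omega)\quad(\omega\in\Omega).
\]
We call a function \emph{$Q$-invariant} if it is fixed by all $Q_i$ and
$Q_\omega$. These operators generate the group denoted $\widehat{Q}(\Wa^Y)$ in
\cite{HS}, so this is the notion of invariance used there. We also apply the
definitions to $\End(M)$, on which $\Wa^Y$ acts by left multiplication.

\begin{lem}\label{rankone}
We have $Q_i^2=1$. If $\mu\in\ha$, $z\in M$ and $x=(a_i^\vee,\mu)$, then
\begin{equation}\label{twowaves}
x\,(1+Q_i)(e^\mu z)=(x-k_i)\,e^\mu z+e^{s_i\mu}\,\bigl(x\pi(s_i)+k_i\bigr)z.
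\end{equation}
\end{lem}
\begin{proof}
The reflection $s_i$ reverses the segment of integration, so $I_is_i=I_i$ and
$s_iI_i=-I_i$. Hence $s_iI_i+I_is_i=0$ and $I_i^2=I_is_iI_i=-I_i^2$. Thus
$I_i^2=0$ and $Q_i^2=1$. Formula \eqref{twowaves} follows from
$xI_ie^\mu=e^\mu-e^{s_i\mu}$.
\end{proof}

\section{Generalized Bethe wave functions}\label{secBethe}

The quotient of the two coefficients on the right of \eqref{twowaves} tells us
how the amplitudes of $e^\mu$ and $e^{s_i\mu}$ should be related. We first
show that these prescriptions are consistent, and then sum the resulting plane
waves.

\subsection{The cocycle}

\begin{prop}\label{cocycle}
There is a unique family of functions $J_w:\ha_k\to\C[\Wa^Y]$ ($w\in\Wa^Y$)
such that
\begin{equation}\label{rule}
J_{ww'}(\lambda)=J_w(w'\lambda)J_{w'}(\lambda)\qquad(w,w'\in\Wa^Y)
\end{equation}
and
\[
J_{s_i}(\lambda)=\frac{(a_i^\vee,\lambda)s_i+k_i}{(a_i^\vee,\lambda)-k_i}
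\quad(0\leq i\leq n),\qquad J_\omega(\lambda)=\omega\quad(\omega\in\Omega).
\]
Each $J_w$ is rational in $\lambda$, with a product of factors
$(a^\vee,\lambda)-k_a$ as denominator, and is constant in the direction of
$c$.
\end{prop}
\begin{proof}
Any expression of $w$ in the generators determines $J_w$ by \eqref{rule}. This
gives uniqueness and the last assertion. For existence we must show that the
maps $(\lambda,g)\mapsto(\gamma\lambda,J_\gamma(\lambda)g)$ of
$\ha_k\times\C[\Wa^Y]$, for $\gamma$ a generator, satisfy the defining
relations of $\Wa^Y$. The relations involving $\Omega$ hold because
$\omega J_{s_i}(\lambda)=J_{s_j}(\omega\lambda)\omega$ when $\omega a_i=a_j$.
The identity $(k_i-xs_i)(k_i+xs_i)=k_i^2-x^2$ gives
\begin{equation}\label{unitary}
J_{s_i}(s_i\lambda)J_{s_i}(\lambda)=1.
\end{equation}

It remains to treat a braid relation, for which we use the notations of
Subsection \ref{words}. For any word put
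\[
J_{(i_1,\dots,i_l)}(\lambda)=J_{s_{i_l}}(s_{i_{l-1}}\cdots s_{i_1}\lambda)
\cdots J_{s_{i_2}}(s_{i_1}\lambda)\,J_{s_{i_1}}(\lambda).
\]
We have to prove that $J_\bi=J_\bj$. Since
$(a_{i_r}^\vee,s_{i_{r-1}}\cdots s_{i_1}\lambda)=(b_r^\vee,\lambda)$, these two
products have the common denominator
$\prod_{b\in B}\bigl((b^\vee,\lambda)-k_b\bigr)$. Their numerators $P_\bi$ and
$P_\bj$ are the polynomials
\[
\bigl((b_m^\vee,\lambda)s_{i_m}+k_{b_m}\bigr)\cdots
\bigl((b_1^\vee,\lambda)s_{i_1}+k_{b_1}\bigr)
\]
formed with the respective words. In both, the part of degree $m$ is
$w_0\prod_{b\in B}(b^\vee,\lambda)$. So $P_\bi-P_\bj$ has degree less than
$m$, and it suffices to show that it vanishes on each of the $m$ distinct
hyperplanes $(b,\lambda)=0$ ($b\in B$).

If $k_b=0$, then both numerators contain a factor that vanishes on this
hyperplane. Suppose that $k_b\neq0$. Then $\ha_k$ is dense in the hyperplane,
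because it omits only countably many proper affine subspaces of it. Take
$\lambda\in\ha_k$ with $(b,\lambda)=0$. In either product the factor labelled
$b$ is $J_{s_{i_r}}(\mu)$ for some $\mu$ with $(a_{i_r},\mu)=0$. This factor
equals $-1$. Moreover $s_{i_r}\mu=\mu$, so omitting the letter does not change
the arguments of the other factors. Therefore
\[
J_\bi(\lambda)=-J_{\bi_b}(\lambda)=-J_{\bj_b}(\lambda)=J_\bj(\lambda),
\]
where the middle equality follows from Lemma \ref{omit} and \eqref{unitary}.
\end{proof}

\subsection{The series of plane waves}
From now on $J_w(\lambda)$ stands for its image in $\End(M)$. Let $\Delta$ be
the Laplacian of $V$ and put $\Da=\Delta+2\partial_c\partial_d$, so that
$\Da e^\mu=(\mu,\mu)e^\mu$. Set
\[
\ha_k^+=\{\lambda\in\ha_k\mid\mathrm{Re}\,(\lambda,c)>0\},\qquad
\mathcal{U}=\{(v,\lambda)\in\ha\times\ha_k\mid
\mathrm{Re}\bigl((v,c)(\lambda,c)\bigr)>0\}.
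\]
Note that $\mathcal{U}$ contains $\Va^+\times\ha_k^+$. If $\lambda$ has level
$\kappa$ and $a=\alpha+pc$ with $\alpha\in R$ and $p\in\Z$, then
\begin{equation}\label{escape}
(a^\vee,\lambda)=(\alpha^\vee,\lambda)+\frac{2p\kappa}{(\alpha,\alpha)}.
\end{equation}
So the hyperplanes $(a^\vee,\lambda)=k_a$ are locally finite in the region
$\kappa\neq0$, and the sets $\ha_k^+$ and $\mathcal{U}$ are open.

\begin{thm}\label{main}
Let $M$ be a finite dimensional $\Wa^Y$-module. The series
\[
E(v;\lambda)=\sum_{y\in Y}e^{(t_y\lambda,v)}J_{t_y}(\lambda),\qquad
E^+(v;\lambda)=\sum_{w\in\Wa^Y}e^{(w\lambda,v)}J_w(\lambda)
\]
converge absolutely and locally uniformly on $\mathcal{U}$ to holomorphic
$\End(M)$-valued functions, which have the following properties.
\begin{enumerate}
\item $E^+(v;\lambda)=\sum_{w\in W}E(v;w\lambda)J_w(\lambda)$.
\item Let $\lambda\in\ha_k^+$ have level $\kappa$. Then $E(\cdot\,;\lambda)$
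and $E^+(\cdot\,;\lambda)$ are real analytic solutions on $\Va^+$ of
\[
\partial_cf=\kappa f,\qquad\Da f=(\lambda,\lambda)f,
\]
and $E^+(\cdot\,;\lambda)$ is $Q$-invariant.
\item Let $v\in\Va^+$ have level $\xi$. Then $E(v;\cdot)$ and $E^+(v;\cdot)$
are holomorphic solutions on $\ha_k^+$ of $\partial_c\Psi=\xi\Psi$ and of the
affine difference KZ equations
\[
\Psi(t_y\lambda)J_{t_y}(\lambda)=\Psi(\lambda)\qquad(y\in Y).
\]
Moreover $E^+(v;w\lambda)J_w(\lambda)=E^+(v;\lambda)$ for all $w\in\Wa^Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix an operator norm on $\End(M)$. Let $K\subset\mathcal{U}$ be compact and
let $L\subset\ha_k$ be its projection. By \eqref{escape} the numbers
$|(a^\vee,\lambda)-k_a|$ ($a\in\Ra$, $\lambda\in L$) have a positive lower
bound. The same bound holds on $\Wa^YL$, since $k$ is invariant. Hence
\[
J_{s_i}(\lambda)=\pi(s_i)+\frac{k_i(1+\pi(s_i))}{(a_i^\vee,\lambda)-k_i}
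\]
is bounded on $\Wa^YL$, and by \eqref{rule} so is each individual $J_w$.

Apply this to the finitely many $J_{t_{\pm y_j}}$, where $\{y_j\}$ is a basis
of $Y$. By \eqref{rule}, $J_{t_y}(\lambda)$ is a product of $O(|y|)$ values of
these functions on $\Wa^YL$. Together with \eqref{gauss} this gives constants
$A,\varepsilon>0$ such that
\[
\bigl\|e^{(t_y\lambda,v)}J_{t_y}(\lambda)\bigr\|\leq
e^{A(1+|y|)-\varepsilon|y|^2}\qquad\bigl(y\in Y,\ (v,\lambda)\in K\bigr).
\]
This proves the convergence of $E$. The identity
$J_{t_yw}(\lambda)=J_{t_y}(w\lambda)J_w(\lambda)$ for $w\in W$ then gives the
convergence of $E^+$, and also (1). By the theorem of Weierstrass the sums are
holomorphic and may be differentiated termwise. The differential equations in
(2) and (3) hold for each term, because $\Wa^Y$ preserves $c$ and the form and
$J_w$ is constant in the direction of $c$.

By \eqref{rule}, the substitution
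$\Psi(\lambda)\mapsto\Psi(w'\lambda)J_{w'}(\lambda)$ sends the term with index
$w$ to the term with index $ww'$. This proves the rest of (3).

Finally we prove that $E^+(\cdot\,;\lambda)$ is $Q$-invariant. The operators
$Q_i$ and $Q_\omega$ are continuous for locally uniform convergence on
$\Va^+$, so they may be applied termwise. The operator $Q_\omega$ sends the
term with index $w$ to the term with index $\omega w$. For $Q_i$ we add the
terms with indices $w$ and $s_iw$. With $\mu=w\lambda$ and
$x=(a_i^\vee,\mu)$, formulas \eqref{rule} and \eqref{twowaves} give
\[
e^{\mu}J_w(\lambda)+e^{s_i\mu}J_{s_iw}(\lambda)
=\frac{x}{x-k_i}\,(1+Q_i)\bigl(e^\mu J_w(\lambda)\bigr).
\]
This is fixed by $Q_i$, since $Q_i^2=1$.
\end{proof}

\begin{rema}
Theorem 3.6 of \cite{HS} is the special case in which $M$ is unitarizable,
$v\in\Va^+$, and $\lambda\in\ha_k^+$ satisfies in addition
$(a,\lambda)\neq0$ for all $a\in\Ra$. In the notation of that paper, part (2)
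places $E(\cdot\,;\lambda)$ in $C_\kappa^\omega(\Va^+)\otimes\End(M)$ and
$E^+(\cdot\,;\lambda)$ in
$\widehat{S}_{\End(M)}(\kappa,(\lambda,\lambda))^{\widehat{Q}(\Wa^Y)}$.
Part (3) places $E(v;\cdot)$ in $\mathrm{adKZ}_\xi$ and $E^+(v;\cdot)$ in
$\mathrm{adKZ}_\xi^{\cdot W}$.
\end{rema}

\section{The Cherednik algebra action and the Schr\"odinger equation}
\label{secSchr}

In this section we derive the two statements that give Theorem \ref{main} its
meaning in \cite{HS}. Both start from the formula
\begin{equation}\label{leibniz}
\partial_uI_if=I_i\partial_uf+(a_i,u)\,s_if\qquad(u\in\Va),
\end{equation}
which is obtained by differentiating the integral.

\subsection{The integral-reflection representation}
The proof of Theorem \ref{main} did not require the $Q_i$ to satisfy the braid
relations. That they do is a second consequence of Lemma \ref{omit}. The
argument is the usual one for Demazure-Lusztig operators (cf.\
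\cite[Prop.~3.1]{MNS}), transposed by Taylor expansion as in \cite{HO,HS}.

\begin{prop}
The assignments $s_i\mapsto Q_i$ and $\omega\mapsto Q_\omega$ define a
representation of $\Wa^Y$ on $C^\omega(\Va^+)\otimes M$. For $u\in\Va$ we have
\begin{equation}\label{cross}
Q_i\partial_u=\partial_{s_iu}Q_i-k_i(a_i,u),\qquad
Q_\omega\partial_u=\partial_{\omega u}Q_\omega.
\end{equation}
\end{prop}
\begin{proof}
The relations involving $\Omega$ follow by a change of variables, and
$Q_i^2=1$ by Lemma \ref{rankone}. Apply \eqref{leibniz} to the direction
$s_iu=u-(a_i,u)a_i^\vee$ and use $I_i\partial_{a_i^\vee}=1-s_i$. This gives
$\partial_{s_iu}I_i=I_i\partial_u-(a_i,u)$, and hence \eqref{cross}.

For the braid relations write $Q_{(i_1,\dots,i_l)}=Q_{i_l}\cdots Q_{i_1}$.
Iterating \eqref{cross} we find
\[
Q_\bi\partial_u=\partial_{w_0u}Q_\bi-\sum_{b\in B}k_b(b,u)Q_{\bi_b},
\]
and likewise for $\bj$. By Lemma \ref{omit} the two sums agree, so
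$Z=Q_\bi-Q_\bj$ satisfies $Z\partial_u=\partial_{w_0u}Z$. Thus the image of
$Z$ is closed under differentiation. The finite group generated by $s_i$ and
$s_j$ fixes some point $v_0$ of the convex set $\Va^+$. At this point
$(Q_if)(v_0)=\pi(s_i)f(v_0)$, and similarly for $j$, so $(Zf)(v_0)=0$ for all
$f$. Hence all derivatives of $Zf$ vanish at $v_0$, and $Zf=0$ by analyticity.
\end{proof}

The relations \eqref{cross} are the cross relations of the extended
trigonometric Cherednik algebra. So the proposition yields the representation
of \cite[Thm.~2.7]{HS}.

\subsection{The Schr\"odinger equation}
The walls $H_b=\{v\in\Va^+\mid(b,v)=0\}$ ($b\in\Ra^+$) are locally finite in
$\Va^+$. Each $\Wa$-orbit in $\Va^+$ meets the closed chamber
\[
\overline{C}=\{v\in\Va^+\mid(a_i,v)\geq0\ \text{ for }0\leq i\leq n\}
\]
exactly once, and the stabilizer in $\Wa$ of a point of $\overline{C}$ is
generated by the $s_i$ that fix it (see \cite[\S\S4.8, 5.13]{Hu}). Let
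$\delta_b$ be the pull-back of the Dirac measure under $v\mapsto(b,v)$. If $g$
is smooth on each chamber up to its boundary, then as distributions
\begin{equation}\label{jumpformula}
\partial_ug=\{\partial_ug\}+\sum_{b\in\Ra^+}(b,u)\,[g]_b\,\delta_b.
\end{equation}
Here braces denote the chamberwise derivative, and $[g]_b$ is the boundary
value on $H_b$ from the side $(b,\cdot)>0$ minus that from the other side.

\begin{prop}
Let $\lambda\in\ha_k^+$ have level $\kappa$. There is a unique continuous
function $\phi:\Va^+\to\End(M)$ that equals $E^+(\cdot\,;\lambda)$ on
$\overline{C}$ and satisfies $\phi(wv)=\pi(w)\phi(v)$ for all $w\in\Wa^Y$. In
the sense of distributions,
\begin{equation}\label{schr}
\Bigl(2\kappa\partial_d+\Delta+\sum_{b\in\Ra^+}k_b(b,b)\,\delta_b\,\pi(s_b)
\Bigr)\phi=(\lambda,\lambda)\phi.
\end{equation}
\end{prop}
\begin{proof}
Put $f=E^+(\cdot\,;\lambda)$. The equation $Q_if=f$ reads
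\begin{equation}\label{wall}
f(v)-\pi(s_i)f(s_iv)=-k_i(I_if)(v).
\end{equation}
The right side vanishes on $H_{a_i}$, so $\pi(s_i)f=f$ there. Hence
$\phi(wv)=\pi(w)f(v)$ ($w\in\Wa$, $v\in\overline{C}$) is well defined and
continuous. It is also $\Omega$-equivariant, because $Q_\omega f=f$.
Uniqueness is clear.

The two terms on the left of \eqref{wall} are the expressions for $\phi$ on
$\overline{C}$ and on $s_i\overline{C}$. By \eqref{leibniz} we obtain
\[
[\partial_u\phi]_b=-k_b(b,u)\phi
\]
for $b=a_i$ on the common face of these chambers. The same formula holds on
every face, by equivariance and because both sides are odd in $b$. Now write
$\Da=\sum_l\partial_{u_l}\partial_{u^l}$ with dual bases $\{u_l\}$ and
$\{u^l\}$ of $\Va$, and apply \eqref{jumpformula} twice. Since $[\phi]_b=0$
and $\sum_l(b,u_l)(b,u^l)=(b,b)$, we get
\[
\partial_c\phi=\{\partial_c\phi\},\qquad
\Da\phi=\{\Da\phi\}-\sum_{b\in\Ra^+}k_b(b,b)\,\phi\,\delta_b.
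\]
By Theorem \ref{main}(2) and equivariance, $\{\partial_c\phi\}=\kappa\phi$ and
$\{\Da\phi\}=(\lambda,\lambda)\phi$. As $\pi(s_b)\phi=\phi$ on $H_b$, this
proves \eqref{schr}.
\end{proof}

\begin{rema}
Let $\langle\cdot,\cdot\rangle$ be the Euclidean scalar product on $\Va$ that
extends the one on $V$ and makes $c,d$ an orthonormal basis of the orthogonal
complement of $V$. Let $d\sigma$ be the induced surface measure on $H_b$. Then
$\delta_b=d\sigma/\sqrt{\langle b,b\rangle}$, so the coefficient of $d\sigma$
in \eqref{schr} is $k_b(b,b)/\sqrt{\langle b,b\rangle}$. In
\cite[Props.~4.2 and 4.4]{HS} it is given as $k_b\sqrt{\langle b,b\rangle}$.
The two agree for $b\in R$, but differ for $b\notin R$ when $k_b\neq0$. The
reason is that the boundary term in Green's formula for $\Da$ is a derivative
in the direction of $b$, whereas the proof of \cite[Prop.~4.2]{HS} evaluates
it in the direction of the Euclidean normal to $H_b$. This does not affect
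\cite[Thm.~3.6]{HS}.
\end{rema}

\end{document}
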